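# A Basis for the Symplectic and Orthogonal Tensor Product Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit basis for the tensor product algebras of $Sp_{2n}$ and $Spin_N$, valid for all highest weights. Its members are coefficients of a block Pfaffian, bordered by spinors for spin weights, and are indexed by generalized Littlewood–Richardson tableaux. The Pfaffian extends the determinant used by Howe, Tan and Willenbring for $GL_n$. We also give bases for the branching algebras of the remaining classical symmetric pairs. No stable range is assumed anywhere.

## 1. Introduction

Howe, Tan and Willenbring [HTW] found a basis for the $GL_n$ tensor product algebra. It consists of coefficients of a block determinant, one for each Littlewood–Richardson (LR) tableau. Howe and Lee [HL1], [HL2], [HL3] extended this to the other classical symmetric pairs. Whenever an orthogonal or symplectic group is involved, however, their bases require a stable range, in which the rank is large compared with the depths of the diagrams. Our goal is to remove this restriction.

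Let $G$ be $Sp_{2n}$ (type C), $Spin_{2n+1}$ (type B) or $Spin_{2n}$ (type D). We take $n\ge2$, and $n\ge4$ in type D, since the omitted semisimple groups are products of special linear groups. The natural module $V=\mathbb C^N$ has a basis $e_a$ indexed by the alphabet

$$\begin{array}{ll}
\text{C:}&1<\dots<n<\bar n<\dots<\bar1,\\
\text{B:}&1<\dots<n<0<\bar n<\dots<\bar1,\\
\text{D:}&1<\dots<n-1<\{n,\bar n\}<\overline{n-1}<\dots<\bar 1 .
\end{array}$$

In type D the letters $n$ and $\bar n$ are incomparable. We put $\bar0=0$ and $\bar{\bar a}=a$. The invariant form satisfies $\langle e_i,e_{\bar i}\rangle=1$ for $1\le i\le n$, $\langle e_0,e_0\rangle=2$, and $\langle e_a,e_b\rangle=0$ for $b\neq\bar a$. A weight is *integral* if it lies in $\mathbb Z^n$ and *spin* if it lies in $(\mathbb Z+\frac12)^n$.

Let $U$ and $U^-$ be the upper and lower maximal unipotent subgroups. The *tensor product algebra* is

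$$TA(G)=\{f\in\mathbb C[G\times G]: f(u^-Xu_1,\,u^-Yu_2)=f(X,Y)\ \text{ for } u^-\in U^-,\ u_1,u_2\in U\}.$$

Its homogeneous component $TA(\lambda,\mu,\nu)$ is the space of highest weight vectors of weight $\nu$ in $\rho^\lambda\otimes\rho^\mu$.

Let $D_k$, $E_h$, $F_j$ be the columns of $\lambda,\mu,\nu$, regarded as sets of letters (see §2.2). Put $x_b=Xe_b$, $y_b=Ye_b$ and $W=[\langle y_a,x_b\rangle]$. Write $X_{A,A'}$ for the submatrix of $X$ with rows $A$ and columns $A'$. With indeterminates $\beta_{jh}$ and $\gamma_{jh}$, form the block matrices

$$\widetilde X=[\delta_{jk}X_{F_j,D_k}]_{j,k},\qquad \widetilde Y=[\beta_{jh}Y_{F_j,E_h}]_{j,h},\qquad \widetilde W=[\gamma_{kh}W_{E_h,D_k}]_{h,k}.$$

For integral weights our generating function is

$$\Delta_{(D,E,F)}=\pm\operatorname{Pf}\begin{bmatrix}0&\widetilde Y&\widetilde X\\-\widetilde Y^t&0&\widetilde W\\-\widetilde X^t&-\widetilde W^t&0\end{bmatrix}.\tag{1.1}$$

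When $\gamma=0$ and $|F|=|D|+|E|$, this is the determinant $\pm\det[\widetilde X\ \widetilde Y]$ of [HTW]. The version for spin $\lambda$ and $\nu$ is given in §2.2.

Reading a generalized LR tableau $T$ letter by letter transforms the diagram of $\lambda$ into that of $\nu$. Roughly, we record $\beta_{jh}$ when a letter in column $h$ of $T$ adds a box to column $j$, and $\gamma_{jh}$ when it removes one. The product is a monomial $M(T)$, defined precisely in §3.1. Let $\Delta_T$ be its coefficient in $\Delta_{(D,E,F)}$.

**Theorem 1.** *Let $\lambda,\mu,\nu$ be dominant weights of $G$ with $\mu$ integral. As $T$ runs over the LR tableaux for $(\lambda,\mu,\nu)$, the functions $\Delta_T$ form a basis of $TA(\lambda,\mu,\nu)$. Every component with $\mu$ spin is obtained from one of these by a substitution given in §2.1, so we get a basis of the whole of $TA(G)$. The same holds over every algebraically closed field, of characteristic different from $2$ in types B and D.*

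Bases of these spaces were known to exist through the theory of canonical bases [Lus], [BZ], which also counts them [Nak], [Lit]. That theory does not give closed formulas for the vectors. Theta bases for some non-diagonal pairs, including $(SL_{2n},Sp_{2n})$ with $n\le5$, were recently obtained by Fei [Fei].

Several of our ideas have earlier sources. Extracting coefficients indexed by tableaux is the method of [HTW]. Pfaffians of block matrices occur in [HL3] and in the invariant theory of quivers [LZ]. Building an invariant step by step along a dominant path, and proving independence by triangularity, is the method of Westbury [Wes], Fontaine [Fon] and Elias [Eli] for webs.

We prove Theorem 1 in §3. In §4 we treat the other classical symmetric pairs, so that all ten families of [HTW1] have explicit bases in every range. The final section works out an example for $Sp_4$. We make no claim about exceptional groups.

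## 2. Preliminaries

### 2.1. The Tensor Product Algebra

By the Peter–Weyl theorem, $TA(\lambda,\mu,\nu)$ consists of the functions $\varphi(Xv_\lambda\otimes Yv_\mu)$. Here $v_\lambda,v_\mu$ are highest weight vectors, and $\varphi$ is a $U^-$-invariant functional on $\rho^\lambda\otimes\rho^\mu$ of weight $-\nu$. Its dimension is therefore the multiplicity of $\rho^\nu$ in $\rho^\lambda\otimes\rho^\mu$.

If this component is nonzero, an even number of $\lambda,\mu,\nu$ are spin weights. Suppose $\mu$ is spin. If $\lambda$ is integral, we interchange $X$ and $Y$. Otherwise $\nu$ is integral. Let $w_0\in G$ represent the longest element of the Weyl group, and let $*$ denote the dual highest weight. The substitution

$$f(X,Y)\longmapsto f(w_0^{-1}Y^{-1}X,\ w_0^{-1}Y^{-1}w_0^{-1})$$

maps $TA(\lambda,\nu^*,\mu^*)$ isomorphically onto $TA(\lambda,\mu,\nu)$. So from now on $\mu$ is integral.

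### 2.2. Pfaffian Highest Weight Vectors

Fix an integer $t>\lambda_1+\mu_1$, and let $\mathcal F=\Lambda(V\otimes\mathbb C^t)$. We call the $t$ copies of $\Lambda V$ *slots*. On slot $j$ we have exterior multiplication $\varepsilon_j(v)$ and contraction $\iota_j(v)$ with $\langle v,\cdot\rangle$.

If $\lambda$ is spin, we tensor $\mathcal F$ with one more slot, an irreducible module $S$ for the Clifford algebra $vv'+v'v=\langle v,v'\rangle$. Let $\kappa(v)$ be Clifford multiplication on $S$, times $(-1)^{\deg}$ on the exterior algebra. Put

$$c_h(v)=\sum_j\big(\beta_{jh}\,\varepsilon_j(v)+\gamma_{jh}\,\iota_j(v)\big)+\alpha_h\kappa(v).$$

Here $\alpha_h$ is a further indeterminate, and the last term is omitted if $\lambda$ is integral. These operators depend $G$-equivariantly on $v$, and

$$c_h(v)c_{h}(v')+c_{h}(v')c_h(v)=\Big(\sum_j\beta_{jh}\gamma_{jh}\Big)\big(\langle v,v'\rangle+\langle v',v\rangle\big)+\alpha_h^2\langle v,v'\rangle.\tag{2.1}$$

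A *state* of slot $j$ is a set $A$ of letters which contains, with each letter, all smaller ones. It stands for the $U$-invariant vector $e_A=\bigwedge_{a\in A}e_a$. We write $[d]=\{1,\dots,d\}$. The *associate* $A^\dagger=\{a:\bar a\notin A\}$ is a state of the same weight. The states of the spinor slot are its highest weight vectors. In type D there are two, and we normalize them by $s_-=e_{\bar n}s_+$.

The diagram of a dominant weight $\eta$ consists of the boxes $(i,j)$ with $1\le j\le|\eta_i|$. The *standard configuration* of $\eta$ puts in slot $j$ the column $\{i:|\eta_i|\ge j\}$, with $n$ replaced by $\bar n$ if $\eta_n<0$. If $\eta$ is spin, the spinor slot receives the state whose last coordinate has the sign of $\eta_n$. If $\eta$ is integral and $G$ is of type B or D, we also allow the configuration in which the first column is replaced by its associate.

A configuration $\mathbf A$ gives a $U$-invariant basis vector $v_{\mathbf A}\in\mathcal F$ of weight $\eta$. The corresponding coordinate functional $v_{\mathbf A}^*$ is $U^-$-invariant.

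Let $D$ and $E$ be the standard configurations of $\lambda$ and $\mu$, and let $F$ be a configuration of $\nu$. Number the $m$ boxes of $\mu$ by reading the columns from right to left, each from top to bottom. Let $h(p)$ be the column of the $p$-th box. A filling of $\mu$ is thus a word $w=a_1\cdots a_m$, and we put $e_w=e_{a_1}\otimes\dots\otimes e_{a_m}$. Let $T^0$ be the filling whose $h$-th column is $E_h$ in increasing order. Define a $G$-equivariant linear map on $V^{\otimes m}$ by

$$\Psi(v_1\otimes\dots\otimes v_m)=c_{h(m)}(v_m)\cdots c_{h(1)}(v_1),$$

and set

$$\Delta_{(D,E,F)}(X,Y)=v_F^*\big(\Psi(Ye_{T^0})\,Xv_D\big).\tag{2.2}$$

**Lemma 2.1.** *(a) Every coefficient of $\Delta_{(D,E,F)}$ with respect to $\alpha,\beta,\gamma$ lies in $TA(\lambda,\mu,\nu)$.*

*(b) If $\lambda$ is integral, (2.2) agrees with (1.1).*

**Proof.** The vectors $y_b$ with $b\in E_h$ span an isotropic subspace. By (2.1), the operators $c_h(y_b)$ anticommute, so their product depends only on $Ye_{E_h}$. This gives right $U$-invariance in $Y$. The other invariances follow from those of $v_D$ and $v_F^*$ and the equivariance of $\Psi$. The weights are read off directly. This proves (a).

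For (b) we use Wick's theorem. Suppose each of $o_1,\dots,o_r$ is the sum of an exterior multiplication and a contraction. Then the constant term of $o_1\cdots o_r\cdot1$ is the Pfaffian of the skew matrix whose $(p,q)$ entry, for $p<q$, is the constant term of $o_po_q\cdot1$.

Write $Xv_D$ as a product of operators $\varepsilon_k(x_b)$ applied to $1$, and $v_F^*$ as the constant term after a product of coordinate contractions. Two operators $c_h(y_a)$ and $c_{h'}(y_b)$ contribute zero, by isotropy. The remaining pairs give the entries of $\widetilde X$, $\widetilde Y$ and $\widetilde W$. $\square$

For spin $\lambda$, expand (2.2) according to the set $I$ of boxes at which $\kappa$ is used. The term for $I$ is, up to sign, the product of three factors:

- the monomial $\prod_{p\in I}\alpha_{h(p)}$;
- a coordinate of the spinor obtained from $Xs$ by Clifford multiplication with the $y$'s indexed by $I$, where $s$ is the spinor state of $D$;
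- the Pfaffian (1.1) with the rows and columns $I$ deleted.

### 2.3. Generalized Littlewood–Richardson Tableaux

The letter $0$ in type B, and the letters $n,\bar n$ in type D, will be called *middle*. The other unbarred letters are *positive*, and the other barred letters are *negative*.

In type D, let $\sigma\in O_{2n}$ interchange $e_n$ and $e_{\bar n}$ and fix the other basis vectors. We call the induced operation on words and weights the *mirror*.

Words form the crystal of $V^{\otimes m}$. Let $\mathcal B(\mu)$ be the connected component of $T^0$. Kashiwara and Nakashima [KN] describe it by explicit conditions on fillings. We need only three properties.

- **(T1)** Each column consists of strictly increasing positive letters, then middle letters, then strictly increasing negative letters. In type D the middle letters alternate.
- **(T2)** A filling with at least two columns lies in $\mathcal B(\mu)$ exactly when each pair of adjacent columns lies in the crystal of its own shape.
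- **(T3)** In type D the mirror maps $\mathcal B(\mu)$ onto $\mathcal B(\sigma\mu)$.

For a word $w$ put $\nu^p=\lambda+\operatorname{wt}(a_1)+\dots+\operatorname{wt}(a_p)$. An *LR tableau* for $(\lambda,\mu,\nu)$ is an element of $\mathcal B(\mu)$ such that every $\nu^p$ is dominant, $\nu^m=\nu$, and $\nu^p_n>0$ whenever $a_p=0$. By Nakashima's rule [Nak], the number of LR tableaux is $\dim TA(\lambda,\mu,\nu)$.

#### 2.3.1. Profiles

Put $\hat\eta=(\eta_1,\dots,\eta_{n-1},|\eta_n|)$ in type D, and $\hat\eta=\eta$ otherwise. The *profile* of a word is the sequence $(\hat\nu^1,\dots,\hat\nu^m)$. We order profiles lexicographically. Note the following property.

- **(P)** If $w'$ has a smaller letter than $w$ at the first position where they differ, then $w'$ has the larger profile.

Let $\mathcal S$ be the set of LR tableaux for $(\lambda,\mu,\nu)$ with a given profile, and assume it is nonempty. The profile determines the word, so that $|\mathcal S|=1$, unless $G$ is of type D and $\lambda$ is integral.

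#### 2.3.2. Segments in Type D

Assume we are in this exceptional case. Cut the word at every boundary between columns, the two ends included, at which the current weight has last coordinate $0$. A *segment* is a piece between consecutive cuts which contains a middle letter. Its *sign* is $+$ or $-$ according as its first middle letter is $n$ or $\bar n$.

The positions of the segments depend only on the profile. Call a segment *free* if, on $\mathcal S$, its sign is not determined by the signs of the earlier segments.

**Lemma 2.2.** *Two members of $\mathcal S$ differ by mirroring some segments. Every assignment of signs to the free segments occurs for exactly one member of $\mathcal S$.*

**Proof.** Given the preceding letters, the profile determines each letter, except a middle letter read when the last coordinate is $0$. Alternation determines such a letter too, unless it is the first middle letter after a cut. Changing that letter mirrors everything up to the next cut. After the last cut, the choice is fixed by $\nu_n$. This proves the first statement, and identifies $\mathcal S$ with a subset of $\{\pm\}^r\cong\mathbb F_2^r$, where $r$ is the number of segments.

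Mirroring segments preserves dominance. By (T2), the subset is therefore defined by conditions which involve at most two signs each. Consider a condition involving two signs. If both columns have height less than $n$, then by (T3) the allowed set is invariant under changing both signs. If one column has height $n$, its mirror lies in a different crystal component, so at most one value of its sign is allowed.

In neither case does the allowed set have exactly three elements. Hence it is an affine subspace of $\mathbb F_2^2$, and $\mathcal S$ is an affine subspace of $\mathbb F_2^r$. The free segments are its pivot coordinates. $\square$

A segment of $T\in\mathcal S$ is *marked* if it is free and has sign $-$.

## 3. Proof of Theorem 1

### 3.1. The Monomial $M(T)$

Let $T=a_1\cdots a_m$ be an LR tableau. We construct a *walk* of configurations $\mathbf A^0=D,\mathbf A^1,\dots,\mathbf A^m$ of weights $\nu^0,\dots,\nu^m$. At each step we name an operator $o_p$ such that $o_p(e_{a_p})v_{\mathbf A^{p-1}}$ is a nonzero multiple of $v_{\mathbf A^p}$.

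- **(W1)** If $a_p$ adds a box to column $j$ of the diagram, take $o_p=\varepsilon_j$. If it removes one, take $o_p=\iota_j$. Interchange these two if the state of slot $j$ has more than $N/2$ elements.
- **(W2)** The diagram is unchanged if $a_p=0$, or if in type D the last coordinate passes between $\frac12$ and $-\frac12$. For spin $\lambda$, take $o_p=\kappa$. For integral $\lambda$, we are in type B and slot $1$ is in state $[n]$ or $[n]^\dagger$. Take $\varepsilon_1$ or $\iota_1$ respectively. This exchanges the two states.
- **(W3)** In type D, when the last coordinate passes from $\pm1$ to $0$, rule (W1) uses $\iota_1$ and produces $[n-1]$. Using $\varepsilon_1$ instead produces $[n-1]^\dagger$. At the last such step of each segment we override (W1) if necessary, choosing so that slot $1$ is standard at one end of the segment and associate at the other exactly when the segment is marked.

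All middle letters of one column act on the same slot. In type B this is clear from (W2). In type D it holds because the last coordinate oscillates between two values.

Give the $p$-th step the variable $\beta_{j,h(p)}$, $\gamma_{j,h(p)}$ or $\alpha_{h(p)}$, according as $o_p$ is $\varepsilon_j$, $\iota_j$ or $\kappa$. Let $M(T)$ be the product of these variables, and put $F=\mathbf A^m$. Then $\Delta_T$ is the coefficient of $M(T)$ in $\Delta_{(D,E,F)}$.

**Example.** For $Sp_4$ take $\lambda=\mu=(2,1)$ and $T=\bar2\,|\,2\,\bar2$, where the bar $|$ separates the columns. The weights are $(2,1),(2,0),(2,1),(2,0)$, and $M(T)=\gamma_{12}\beta_{11}\gamma_{11}$.

**Example.** In type D take $\lambda=\nu=(1,\dots,1,0)$ and $\mu=(1,1,0,\dots,0)$. The LR tableaux are $n\,\bar n$ and $\bar n\,n$. Each consists of one free segment. Their monomials are $\beta_{11}\gamma_{11}$ and $\beta_{11}^2$, with $F_1=[n-1]$ and $F_1=[n-1]^\dagger$ respectively.

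Define a linear functional $L_T$ on $V^{\otimes m}$ by

$$L_T(\xi)=\text{the coefficient of }M(T)\text{ in }v_F^*\big(\Psi(\xi)v_D\big).$$

It vanishes on $K=\ker\Psi$, and

$$\Delta_T(1,Y)=L_T(Ye_{T^0}).\tag{3.1}$$

### 3.2. The Leading Word of $L_T$

Let $C$ be column $h$ of $T$. Let $v$ and $v'$ be the vectors of the walk before and after $C$, and let $\eta$ be the weight of $v$. For a word $C'=a'_1\cdots a'_k$ of the same length as $C$, let $O(C')$ be the coefficient, in $c_h(e_{a'_k})\cdots c_h(e_{a'_1})$, of the part of $M(T)$ contributed by $C$. In the next lemma, profiles are computed starting from $\eta$.

**Lemma 3.1.** *(a) Suppose $O(C')v\ne0$. Then either $C'=C$, or $C'$ has smaller profile than $C$, or $G$ is of type D, $\eta_n=0$ and $C'=\sigma C$.*

*(b) $O(C)v=\pm2^av'$ for some $a\geq0$. In type C, $a=0$.*

**Proof.** The operator $O(C')$ is a sum of terms, one for each distinct ordering of the operators that the walk uses in $C$.

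Say that an operator $o$ *accepts* a letter $a$ if $o(e_a)$ does not kill the current state. In state $A$, the operator $\varepsilon$ accepts the letters outside $A$, and $\iota$ accepts the letters $a$ with $\bar a\in A$. Passing from $A$ to $A^\dagger$ interchanges these two sets.

At any moment of the walk inside $C$, call the operators of $C$ not yet used *pending*. Take a slot with pending operators, and let $a$ be the next letter which acts on it. By (T1) there are three cases.

1. *$a=i$ is positive.* The state is $[i-1]$ or $[i-1]^\dagger$. The operator used by the walk accepts no letter smaller than $i$. The other operator on this slot accepts only negative letters.
2. *$a$ is middle.* The state is a spinor state, or it contains all positive letters and no negative letter. No operator on this slot accepts a positive letter.
3. *$a$ is negative.* All remaining letters of $C$ on this slot are negative, and all its pending operators are equal. They accept only $a$ and larger letters.

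Fix a nonzero term of $O(C')v$, and suppose the profile of $C'$ is not smaller than that of $C$. In type D with $\eta_n=0$ we have $O(\sigma C')v=\pm\sigma O(C')v$. In that case we may therefore assume that $C'$ does not have the opposite middle letter at the first middle position of $C$.

We show that $C'=C$ by moving down the column. Suppose the words agree so far, and that the term has reached the same configuration as the walk, with the same pending operators.

*Positive and negative letters.* Let the next letter $a$ of $C$ be positive or negative. The next letters on all other slots are larger than $a$. By cases 1–3, the only way to accept a letter not larger than $a$ is to apply the walk's operator to $a$ itself. A larger letter would lower the profile. So the term follows the walk.

*Middle letters.* Suppose we have reached the string of middle letters of $C$, which acts on slot $j$. By case 3, the pending operators on other slots accept only negative letters. As long as middle letters are applied, slot $j$ stays in a state as in case 2. Thus no positive letter is accepted, while a negative letter would lower the profile. So at each position of the string, if the earlier letters agree, the term applies a middle letter to slot $j$.

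In type B this letter is $0$. Only one operator on the slot accepts it, so the term follows the walk.

In type D, let $a$ be the first middle letter of $C$. If $\eta_n=0$, then $C'$ has $a$ there by our normalization. If $a$ increases $|\eta_n|$ and $\eta_n\neq0$, the letter $\bar a$ would lower the profile. In the remaining case, slot $j$ is in state $[n-1]\cup\{\bar a\}$ or in the spinor state killed by $e_{\bar a}$, and no operator on it accepts $\bar a$. So the first middle letters agree. By (2.1), $c_h(e_n)^2=c_h(e_{\bar n})^2=0$. Since $O(C')\ne0$, adjacent middle letters of $C'$ differ, and hence the whole strings agree.

On the spinor slot there is only one operator, so the term follows the walk. On an exterior slot, the term may use $\varepsilon_j$ and $\iota_j$ in a different order from the walk. We claim that it still ends the string in the same state, with the same pending operators. There are three possibilities after the string.

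- The walk has no pending operator on slot $j$. Then the term has used the same operators. Its state has the same size and weight as that of the walk, so the two coincide.
- The walk is in state $[n-1]$, and only copies of $\iota_j$ are pending on slot $j$. The term cannot have used more copies of $\varepsilon_j$ than the walk, so its state has at most $n-1$ elements. This state contains $[n-1]$, hence equals it. The operators used are then the same.
- The walk is in state $[n-1]^\dagger$, and only copies of $\varepsilon_j$ are pending. This is symmetric to the previous case.

The induction therefore continues, and (a) is proved.

For (b), we have seen that the nonzero terms of $O(C)v$ follow the walk, except for the order of the operators in a type D middle string on an exterior slot. Every other step contributes $\pm1$ or $\pm2$, and $\pm1$ in type C.

In such a string, the numbers of $\varepsilon$'s and $\iota$'s are determined by the initial and final states. The sum over all orders is therefore, up to sign, the matrix coefficient between these states of an alternating product of $R(e_n)$ and $R(e_{\bar n})$. Here $R=\varepsilon+\iota$ acts on $\Lambda(\mathbb Ce_n\oplus\mathbb Ce_{\bar n})$. We have

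$$R(e_n)1=R(e_n)(e_{\bar n}\wedge e_n)=e_n,\qquad R(e_{\bar n})e_n=1+e_{\bar n}\wedge e_n,$$

together with the mirror identities. Hence the matrix coefficient is $\pm2^a$. $\square$

**Lemma 3.2.** *(a) If $w$ has larger profile than $T$, then $L_T(e_w)=0$.*

*(b) $L_T(e_T)=\pm2^a$, with $a=0$ in type C.*

*(c) Let $T'$ be an LR tableau for $(\lambda,\mu,\nu)$ with the same profile as $T$. Then $L_T(e_{T'})=(-1)^kL_T(e_T)$, where $k$ is the number of marked segments of $T$ on which $T'$ differs from $T$.*

**Proof.** Apply Lemma 3.1 to the columns in turn. As long as the profiles of $w$ and $T$ agree, the vector obtained is a multiple of the vector of the walk or of its mirror. In the second case we use the mirror image of Lemma 3.1, which holds because $\Psi$ is $\sigma$-equivariant and profiles are unchanged by the mirror. This gives (a) and (b).

For (c), recall from Lemma 2.2 that $T'$ is obtained by mirroring segments. Mirroring a segment conjugates its operator by $\sigma$. The vectors of the walk at its two ends are eigenvectors of $\sigma$. The eigenvalue is $+1$ if slot $1$ is standard. It is $-1$ if slot $1$ is associate, because of the factor $e_n\wedge e_{\bar n}$. By (W3), the product of the two eigenvalues is $-1$ exactly when the segment is marked. $\square$

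### 3.3. Test Vectors

By (3.1), the function $\Delta_T(1,Y)$ only records the values of $L_T$ on the span of $Ge_{T^0}$. We need vectors in this span, modulo $K$, with prescribed extreme words.

We use Lusztig's canonical basis $\{b_w\}$ of $V^{\otimes m}$, specialized at $q=1$. The tensor factors are taken in the order opposite to his, to match [KN]. It has the following properties [Lus, §§27.1–27.3, in particular 27.1.7, 27.1.8 and 27.3.2].

- **(L1)** $b_w$ equals $\pm e_w$ plus an integer combination of vectors $e_{w'}$, where $w'$ has a smaller letter than $w$ at the first position where they differ.
- **(L2)** Let $V^{\otimes m}[>\mu]$ be the sum of the irreducible submodules whose highest weight strictly dominates $\mu$. Modulo this submodule, the $b_w$ with $w\in\mathcal B(\mu)$ form the canonical basis of the submodule generated by $b_{T^0}$.

**Lemma 3.3.** *For every $w\in\mathcal B(\mu)$, the vector $b_w$ lies in $K+\operatorname{span}(Ge_{T^0})$.*

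**Proof.** The subspace $K$ is a $G$-submodule. By (L2), it suffices to show that $V^{\otimes m}[>\mu]\subset K$ and that $b_{T^0}\equiv\pm e_{T^0}$ modulo $K$.

Using (2.1), we can rewrite any $\Psi(e_{w'})$ as a combination of products of the same weight in which the letters of each column $h$ are distinct and at most $|E_h|$ in number. Hence a weight vector outside $K$ has weight lexicographically at most $\hat\mu$.

A weight which strictly dominates $\mu$ is lexicographically larger than $\mu$. In type D the first difference occurs before the last coordinate, because the first $n-1$ coordinates of each positive root are lexicographically positive. So such a weight is lexicographically larger than $\hat\mu$. Thus the highest weight vectors of $V^{\otimes m}[>\mu]$ lie in $K$, which proves the first claim.

Now let $w'\ne T^0$ occur in $b_{T^0}$. Suppose its first difference from $T^0$ is at the $i$-th box of some column. By (L1), that column of $w'$ begins with $1,\dots,i-1$, followed by one of these same letters. The corresponding operators anticommute and have square zero. Hence $e_{w'}\in K$. $\square$

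### 3.4. Proof of the Main Result

By Lemma 2.1, the $\Delta_T$ lie in $TA(\lambda,\mu,\nu)$. By Nakashima's rule, their number is its dimension. It remains to prove that they are linearly independent.

Suppose $\sum_Tc_T\Delta_T=0$. By (3.1), the functional $\sum c_TL_T$ vanishes on the span of $Ge_{T^0}$. It also vanishes on $K$. By Lemma 3.3, it therefore vanishes on $b_{T'}$ for every LR tableau $T'$. So it is enough to show that the square matrix $[L_T(b_{T'})]$ is invertible.

By (L1) and (P), $b_{T'}$ is $\pm e_{T'}$ plus words of larger profile. Lemma 3.2(a) then shows that $L_T(b_{T'})=0$ if $T'$ has larger profile than $T$. It also shows that $L_T(b_{T'})=\pm L_T(e_{T'})$ if the profiles are equal, with a sign depending only on $T'$. The matrix is thus block triangular, with one diagonal block for each set $\mathcal S$.

A block of size one is $\pm2^a$, by Lemma 3.2(b). For any other block, Lemma 2.2 lets us index its rows and columns by the subsets $I,I'$ of the set of free segments, each tableau corresponding to its set of marked segments. By Lemma 3.2(b) and (c), after changing signs of columns and dividing each row by a number $\pm2^a$, the block is

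$$\big[(-1)^{|I\cap I'|}\big]_{I,I'}.$$

This is a tensor power of $\begin{bmatrix}1&1\\1&-1\end{bmatrix}$. So the determinant of $[L_T(b_{T'})]$ is a power of $2$ up to sign, and it is $\pm1$ in type C. This proves the theorem over $\mathbb C$.

Finally, let $k$ be an algebraically closed field as in the theorem. The $\Delta_T$ are defined over $\mathbb Z$, and each $L_T$ takes integer values on the lattice spanned by the $e_w$. The canonical basis in (L2) is a basis of the lattice generated from $b_{T^0}$ by Kostant's $\mathbb Z$-form of the enveloping algebra. So the proof of Lemma 3.3 gives $b_{T'}\equiv u\,e_{T^0}$ modulo $K$, with $u$ in this $\mathbb Z$-form.

The span of $G(k)e_{T^0}$ is stable under the $\mathbb Z$-form, and our determinant is nonzero in $k$. Hence the $\Delta_T$ remain independent over $k$. The dimension of $TA(\lambda,\mu,\nu)$ does not depend on $k$, because a tensor product of dual Weyl modules has a good filtration [Mat]. $\square$

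**Remark.** The theorem also covers the full orthogonal groups. For odd $N$, $O_N=SO_N\times\{\pm1\}$. For even $N$ and $\lambda_n=\mu_n=\nu_n=0$, the construction (2.2) is $O_N$-equivariant, and $\Delta_T$ belongs to the $O_N$-type whose columns are those of $F$. Otherwise one of the three $O_N$-modules is induced from $SO_N$. Frobenius reciprocity then expresses the multiplicity space as a direct sum of multiplicity spaces for $SO_N$.

## 4. The Other Classical Symmetric Pairs

Of the ten families in [HTW1], two involve only general linear groups and are covered by [HTW] and [HL1]. Theorem 1 covers the other two diagonal families. We now treat the remaining six.

We use the following result of [PRV]. Let $r_i$ be the simple raising operators of a semisimple Lie algebra, and let $\ell_i$ be the values of a dominant weight $\lambda$ on the simple coroots. Taking the coefficient of $v_\lambda$ identifies the highest weight vectors of weight $\nu$ in $\rho^\lambda\otimes\rho^\mu$ with

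$$\{u\in\rho^\mu\text{ of weight }\nu-\lambda:\ r_i^{\ell_i+1}u=0\text{ for all }i\}.\tag{4.1}$$

### 4.1. Levi Subgroups

**Corollary.** *Let $H$ be a standard Levi subgroup of $G$, and let $\mu$ be integral. Choose $\lambda$ with $\ell_i=0$ for the simple roots of $H$ and $\ell_i$ large otherwise. As $T$ runs over the LR tableaux for $(\lambda,\mu,\lambda+\eta)$, the functions $\Delta_T(1,Y)$ form a basis of the $H$-highest weight vectors of weight $\eta$ in $\rho^\mu$.*

**Proof.** These functions are left invariant under $U^-\cap H$, because this group fixes $v_\lambda$. They are independent by §3.4. Their number is the required multiplicity, by (4.1). $\square$

This covers $(Sp_{2n},GL_n)$ and $(O_{2n},GL_n)$, since an irreducible $O_{2n}$-module is a sum of at most two irreducible $SO_{2n}$-modules.

### 4.2. The Last Four Families

Let $V$ carry a nondegenerate symmetric or skew form. We now let $(G,H)$ be one of the following pairs.

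- **(I)** $G=GL(V)$, and $H$ is the isometry group of $V$.
- **(II)** $V=V_1\perp V_2$, $G$ is the isometry group of $V$, and $H$ is the product of the isometry groups of $V_1$ and $V_2$.

Here we use skew Howe duality to pass to a dual branching problem. Kwon [Kwo] used the same passage to compute multiplicities.

Let $E$ be a diagram for $G$. In case (I), twisting by the determinant reduces rational representations to this situation. Let $F$ be a diagram for $H$, which is a pair $(F^1,F^2)$ in case (II). Take $t\ge4$ at least the number of columns of each diagram. Define $v_E,v_F\in\Lambda(V\otimes\mathbb C^t)$ by filling each column with the first letters in the order $1,\dots,n,(0),\bar n,\dots,\bar1$ of the relevant space.

Put $V_*=V$ in case (I) and $V_*=V_2$ in case (II). With dual bases $e_a,e^a$ of $V_*$, set

$$r_i=\sum_a\varepsilon_i(e_a)\iota_{i+1}(e^a)\quad(1\le i<t),\qquad r_0=\sum_a\iota_1(e_a)\iota_j(e^a),$$

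where $j=1$ for a skew form and $j=2$ for a symmetric form. These are simple raising operators of a Lie algebra $\mathfrak h'$, which is $\mathfrak{sp}_{2t}$ or $\mathfrak{so}_{2t}$ respectively.

Skew duality [How] states that, under the isometry group of $V_*$ and $\mathfrak h'$,

$$\Lambda(V_*\otimes\mathbb C^t)=\bigoplus_{F'}\rho^{F'}\otimes W_{F'} .$$

The sum is over the diagrams $F'$ for that group with at most $t$ columns. Each $W_{F'}$ is irreducible, and $v_{F'}$ is a joint highest weight vector. The same statement holds for $GL(V)$ and $\mathfrak{gl}_t$, whose raising operators are $r_1,\dots,r_{t-1}$.

Define a module $W$, a weight $\theta$ and bounds $\ell_i$ as follows, where weights refer to $\mathfrak h'$.

- In case (I), let $W=W_F$ and $\theta=\operatorname{wt}(v_E)$. Put $\ell_0=\infty$ and $\ell_i=0$ for $i\ge1$.
- In case (II), let $W=W_{F^2}$ and $\theta=\operatorname{wt}(v_E)-\operatorname{wt}(v_{F^1})$. Let $\ell_i$ be the values of the highest weight of $W_{F^1}$ on the simple coroots.

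For $b$ in the crystal of $W$, let $n_i(b)$ be the number of times the crystal raising operator $\tilde e_i$ can be applied to $b$. Let $\mathcal B(E,F)$ be the set of $b$ of weight $\theta$ with $n_i(b)\le\ell_i$ for all $i$.

Fix a reduced word $(i_1,\dots,i_d)$ for the longest element of the Weyl group of $\mathfrak h'$. The *string* of $b$ is given by $a_1=n_{i_1}(b)$, $a_2=n_{i_2}(\tilde e_{i_1}^{a_1}b)$, and so on. It determines $b$, and raising along it leads to the highest element. The strings which occur are the lattice points of explicit polytopes [Lit], [BZ]. Put

$$\Phi_b(Y)=v_F^*\big(r_{i_d}^{a_d}\cdots r_{i_1}^{a_1}\,Yv_E\big),\qquad Y\in G.$$

Up to factorials, $\Phi_b$ is the coefficient of $z_1^{a_1}\cdots z_d^{a_d}$ in

$$v_F^*\big(\exp(z_dr_{i_d})\cdots\exp(z_1r_{i_1})\,Yv_E\big).$$

The exponentials fix $1$, and they conjugate each $\varepsilon_j(y)$ into a sum of multiplications and contractions. By Wick's theorem, this generating function is again a Pfaffian.

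**Theorem 2.** *For all $E$ and $F$, the functions $\Phi_b$ with $b\in\mathcal B(E,F)$ form a basis of the $(E,F)$ component of the branching algebra of $(G,H)$. This component is the space of functions $v_F^*(\varphi(Yv_E))$ with $\varphi\in\operatorname{Hom}_H(\rho^E,\rho^F)$.*

**Proof.** By skew duality for $G$, the span $\rho^E$ of $Gv_E$ consists of all vectors of weight $\operatorname{wt}(v_E)$ which are highest for the Lie algebra dual to $G$. This Lie algebra is $\mathfrak{gl}_t\subset\mathfrak h'$ in case (I), and the diagonal of $\mathfrak h'\oplus\mathfrak h'$ in case (II).

Skew duality for $H$ now gives $\rho^E=\bigoplus_F\rho^F\otimes N_F$. Here $N_F$ is the space of such highest vectors in $W_F$, or in $W_{F^1}\otimes W_{F^2}$. Thus $\operatorname{Hom}_H(\rho^E,\rho^F)=N_F^*$. We identify $N_F$ with

$$\{u\in W\text{ of weight }\theta:\ r_i^{\ell_i+1}u=0\text{ whenever }\ell_i<\infty\}.$$

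This is immediate in case (I), and follows from (4.1) in case (II).

The functional $v_F^*$ extracts the coefficient of the joint highest weight vector. So $\Phi_b$ corresponds to the functional on $N_F$ which sends $u$ to the highest weight coefficient of $r_{i_d}^{a_d}\cdots r_{i_1}^{a_1}u$.

The dual canonical basis $\{b^*\}$ of $W$ has the following two properties [Kas], [BZ]. The kernel of $r_i^{\ell+1}$ is spanned by the $b^*$ with $n_i(b)\le\ell$. The vector $r_i^{n_i(b)}b^*$ is a nonzero multiple of $(\tilde e_i^{\,n_i(b)}b)^*$.

Hence the $b^*$ with $b\in\mathcal B(E,F)$ form a basis of $N_F$. The functional attached to $b$ is nonzero on $b^*$, and it vanishes on $b'^*$ whenever the string of $b'$ is lexicographically smaller than that of $b$. So these functionals form a basis of $N_F^*$. $\square$

## 5. Example: the $Sp_4$ Tensor Product Algebra

Take $G=Sp_4$ and $\lambda=\mu=(2,1)$, which is outside the stable range. Write $[u]$ for the first coordinate of a vector, and $[u,v]$ for the top $2\times2$ minor of two vectors. Put $w_{ab}=\langle y_a,x_b\rangle$ and

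$$x'=w_{11}x_2-w_{12}x_1,\qquad y'=w_{11}y_2-w_{21}y_1,$$

$$Q=w_{11}w_{22}-w_{12}w_{21},\qquad P=\begin{vmatrix}0&[x_1]&[x_2]\\ [y_1]&w_{11}&w_{12}\\ [y_2]&w_{21}&w_{22}\end{vmatrix}.$$

There are ten LR tableaux. We list each by its second column followed by its first.

| Column 2 | Column 1 | $\nu$ | $M(T)$ | $\pm\Delta_T$ |
|---|---|---|---|---|
| $1$ | $1\,2$ | $(4,2)$ | $\beta_{32}\beta_{41}\beta_{21}$ | $[x_1][y_1][x_1,x_2][y_1,y_2]$ |
| $1$ | $1\,\bar2$ | $(4,0)$ | $\beta_{32}\beta_{41}\gamma_{11}$ | $[x_1][y_1]P$ |
| $2$ | $1\,2$ | $(3,3)$ | $\beta_{22}\beta_{31}^2$ | $[x_1,x_2][x_1,y_1][y_1,y_2]$ |
| $2$ | $1\,\bar2$ | $(3,1)$ | $\beta_{22}\beta_{31}\gamma_{21}$ | $[y_1][y'][x_1,x_2]$ |
| $\bar2$ | $1\,2$ | $(3,1)$ | $\gamma_{12}\beta_{31}\beta_{11}$ | $[x_1][x'][y_1,y_2]$ |
| $\bar1$ | $1\,2$ | $(2,2)$ | $\gamma_{22}\beta_{21}^2$ | $w_{11}[x_1,x_2][y_1,y_2]$ |
| $\bar2$ | $2\,\bar2$ | $(2,0)$ | $\gamma_{12}\beta_{11}\gamma_{11}$ | $[x_1][y_1]Q$ |
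| $\bar1$ | $1\,\bar2$ | $(2,0)$ | $\gamma_{22}\beta_{21}\gamma_{11}$ | $w_{11}P$ |
| $\bar2$ | $2\,\bar1$ | $(1,1)$ | $\gamma_{12}\beta_{11}\gamma_{21}$ | $[x',y']$ |
| $\bar1$ | $\bar2\,\bar1$ | $(0,0)$ | $\gamma_{22}\gamma_{11}^2$ | $w_{11}Q$ |

The dimensions add up correctly: $81+35+30+2\cdot35+14+2\cdot10+5+1=16^2$.

For $n\ge3$, the weight $(1,1)$ has a second LR tableau, $\bar1\,|\,3\,\bar3$, with monomial $\gamma_{22}\beta_{11}\gamma_{11}$. For $n=2$, the coefficient of this monomial at $X=1$ is a multiple of $\langle y_1,y_2\rangle=0$. So this vector from the stable range vanishes for $Sp_4$, and the tableau rule omits it.

## References

[BZ] A. Berenstein and A. Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, *Invent. Math.* 143 (2001).

[Eli] B. Elias, Light ladders and clasp conjectures, arXiv:1510.06840.

[Fei] J. Fei, Symmetric branching via Laurent phenomenon algebras, arXiv:2609.32425.

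[Fon] B. Fontaine, Generating basis webs for $SL_n$, *Adv. Math.* 229 (2012).

[How] R. Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, *The Schur Lectures*, Israel Math. Conf. Proc. 8 (1995).

[HL1] R. Howe and S. T. Lee, Bases for some reciprocity algebras I, *Trans. Amer. Math. Soc.* 359 (2007).

[HL2] R. Howe and S. T. Lee, Bases for some reciprocity algebras II, *Adv. Math.* 206 (2006).

[HL3] R. Howe and S. T. Lee, Bases for some reciprocity algebras III, *Compos. Math.* 142 (2006).

[HTW] R. Howe, E.-C. Tan and J. Willenbring, A basis for the $GL_n$ tensor product algebra, *Adv. Math.* 196 (2005).

[HTW1] R. Howe, E.-C. Tan and J. Willenbring, Stable branching rules for classical symmetric pairs, *Trans. Amer. Math. Soc.* 357 (2005).

[Kas] M. Kashiwara, Global crystal bases of quantum groups, *Duke Math. J.* 69 (1993).

[KN] M. Kashiwara and T. Nakashima, Crystal graphs for representations of the $q$-analogue of classical Lie algebras, *J. Algebra* 165 (1994).

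[Kwo] J.-H. Kwon, Combinatorial extension of stable branching rules for classical groups, *Trans. Amer. Math. Soc.* 370 (2018).

[Lit] P. Littelmann, Cones, crystals, and patterns, *Transform. Groups* 3 (1998).

[LZ] A. Lopatin and A. Zubkov, Semi-invariants of mixed representations of quivers, *Transform. Groups* 12 (2007).

[Lus] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[Mat] O. Mathieu, Filtrations of $G$-modules, *Ann. Sci. École Norm. Sup.* 23 (1990).

[Nak] T. Nakashima, Crystal base and a generalization of the Littlewood–Richardson rule for the classical Lie algebras, *Comm. Math. Phys.* 154 (1993).

[PRV] K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, *Ann. of Math.* 85 (1967).

[Wes] B. Westbury, Web bases for the general linear groups, *J. Algebraic Combin.* 35 (2012).
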